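\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}

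\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Generators and relations of Iwasawa modules]
{Generators and relations of Iwasawa modules: exact formulas and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/k$ be a finite Galois $p$-extension of totally real fields, and let $X_{K_\infty,S}$ be the $S$-ramified Iwasawa module of the cyclotomic $\Z_p$-extension of $K$.
Kataoka and Kurihara bounded the numbers of generators and relations of $X_{K_\infty,S}$ over $\Z_p[[\Gal(K_\infty/k)]]$, assuming that $S$ contains the ramified and the archimedean places and that $\Gal(K_\infty/k)$ is a direct product.
We remove all three assumptions and give an exact formula for every term of the minimal resolution.
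The formula extends to $p$-adic Lie extensions of number fields.
For each abelian Galois group we determine exactly which numbers of generators occur in the case where $S$ contains the ramified places.
For odd $p$, every value between the bounds of Kataoka and Kurihara is attained.
For $p=2$, and also over $\Q$, their lower bound can be raised, and we find the optimal one.
For each non-abelian group we show that all but finitely many of the allowed cases occur.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be a prime number, possibly $2$, and let $F_\infty$ denote the cyclotomic $\Z_p$-extension of a number field $F$.
A real place counts as ramified in an extension if it becomes complex.

Let $K/k$ be a finite Galois $p$-extension of totally real fields, and put
\[
\cG=\Gal(K_\infty/k),\quad G=\Gal(K_\infty/k_\infty),\quad \Gamma=\Gal(k_\infty/k),\quad \cR=\Z_p[[\cG]].
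\]
Let $S$ be a finite set of places of $k$ containing the set $S_p$ of $p$-adic places.
For an algebraic extension $L/k$, let $M_{L,S}$ be the maximal abelian pro-$p$-extension of $L$ unramified outside $S$, and put $X_{L,S}=\Gal(M_{L,S}/L)$.
We study the ranks $r_n(X_{K_\infty,S})$ of the terms of a minimal free resolution of $X_{K_\infty,S}$ over $\cR$.
Thus $r_0=\gen_\cR$ is the minimal number of generators and $r_1$ is the minimal number of relations.
Put
\[
t=\rank_p\Gal(M_{k,S}/M_{k,S}\cap K_\infty),
\]
where $\rank_pA=\dim_{\F_p}A/p$.

Kataoka and Kurihara \cite[Theorems 1.1 and 3.3]{KK24} studied these ranks under three hypotheses.
\begin{itemize}
\item[(H1)] $S$ contains all places that ramify in $K_\infty/k$.
\item[(H2)] $S$ contains all archimedean places.
\item[(H3)] $\cG\simeq G\times\Gamma$.
\end{itemize}
With $s_n=\dim H_n(G,\F_p)$, they proved that
\begin{equation}\label{eq:KK}
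\max\{s_2,t\}\le \gen_\cR(X_{K_\infty,S})\le s_2+t,
\end{equation}
that $r_1-r_0=s_3$, and that $r_n=s_{n+2}+s_{n+1}$ for $n\ge2$.
For abelian $G$ of $p$-rank $s$, one has $s_2=s(s+1)/2$ and $s_3=s(s+1)(s+2)/6$.
They left open the exact value of $\gen_\cR(X_{K_\infty,S})$ \cite[Remark 1.2]{KK24}.
Their computations produced some, but not all, of the values allowed by \eqref{eq:KK}, and led them to suggest that (H2) is unnecessary \cite[\S7.3]{KK24}.

Our first theorem gives the exact value and needs none of the three hypotheses.
Let $\Sigma$ be the set of places outside $S$ that ramify in $K_\infty$.
We redefine $s_n$ by
\[
s_n=\sum_{i=0}^n(-1)^{n-i}\dim H_i(\cG,\Sigma),
\]
where $H_i(\cG,\Sigma)$ is the mod $p$ homology of $\cG$ relative to the decomposition groups at $\Sigma$ (Definition \ref{defn:rel}).
Under (H1) and (H3) this agrees with the previous definition.
Let $\fG_S$ be the Galois group of the maximal pro-$p$-extension of $k$ unramified outside $S$.
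If $\Sigma=\emptyset$, put
\[
\delta=\dim\Ker\bigl(H_2(\fG_S,\F_p)\to H_2(\cG,\F_p)\bigr).
\]
In general one first divides by the local classes at $\Sigma$; see \eqref{eq:delta}.
Finally, let $c$ be the number of real places in $S$ if $p=2$, and let $c=0$ if $p$ is odd.

\begin{thm}\label{thm:A}
For every $K/k$ as above and every finite set $S\supset S_p$, we have
\[
\gen_\cR(X_{K_\infty,S})=s_2+\delta,\qquad r_1(X_{K_\infty,S})=s_3+s_2+\delta,
\]
and $r_n(X_{K_\infty,S})=s_{n+2}+s_{n+1}$ for $n\ge2$. Moreover,
\[
\max\{s_2+c,\ t\}\le\gen_\cR(X_{K_\infty,S})\le s_2+t.
\]
\end{thm}

For abelian extensions of $\Q$, or of any totally real $p$-rational field, we turn this into a formula involving only the rank of a matrix of power residue symbols (Theorem \ref{thm:explicit}).

Our second theorem determines the values that occur.
We say that a triple $(c,t,g)$ is \emph{realized by a group $\cG$ over $k$} if there are an extension $K_\infty/k$ as above with Galois group isomorphic to $\cG$ and a set $S$ satisfying (H1), with invariants $c$ and $t$ and with $\gen_\cR(X_{K_\infty,S})=g$.
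Triples always consist of non-negative integers, with $c=0$ if $p$ is odd.

\begin{thm}\label{thm:B}
Let $G$ be any finite abelian $p$-group, and put $s=\rank_pG$.
\begin{itemize}
\item[(1)] A triple $(c,t,g)$ is realized by $G\times\Z_p$ over some totally real field if and only if
\[
\max\left\{\frac{s(s+1)}2+c,\ t\right\}\le g\le\frac{s(s+1)}2+t.
\]
\item[(2)] Put $u=s$ if $p$ is odd and $u=\rank_2(4G)$ if $p=2$.
A triple $(c,t,g)$ with $c\le1$ is realized by $G\times\Z_p$ over $\Q$ if and only if
\[
\max\left\{\frac{s(s+1)}2+c,\ t+u\right\}\le g\le\frac{s(s+1)}2+t.
\]
\end{itemize}
\end{thm}

\begin{rem}
(1) For odd $p$, Theorem \ref{thm:B}(1) says that every value in \eqref{eq:KK} is attained.
For $p=2$ under (H2), Theorem \ref{thm:A} gives $\gen_\cR(X_{K_\infty,S})\ge s_2+[k:\Q]$, so the value $s_2$ is never attained.
In \S\ref{sec:examples} we compare our results with the computations of \cite{KK24}.

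(2) For non-abelian $\cG$ and fixed $c$, we show that every value allowed by Theorem \ref{thm:A} is realized once $t$ is large (Theorem \ref{thm:nonab}).
We do not decide the finitely many remaining pairs $(t,g)$.
\end{rem}

We build the Tate sequence from a minimal presentation of the Galois group with restricted ramification.
This way of describing Iwasawa modules goes back to Nguyen Quang Do \cite{Ngu84} and Jannsen \cite{Jan89}.
To remove (H1) we take a cone with local complexes, an idea used by Greither, Kataoka and Kurihara \cite{GKK22} to compute Fitting ideals for abelian $K/k$ and odd $p$.
The explicit formula uses the classical calculations of Fr\"ohlich \cite{Fro83} and Koch \cite{Koc02} for extensions of nilpotency class two.
Mizusawa and Okano \cite{MO26} recently obtained a rank formula of the same kind for a different module, the unramified Iwasawa module of the maximal multiple $\Z_p$-extension.

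We collect the algebra in \S\ref{sec:alg} and state the results in full in \S\ref{sec:state}.
Theorem \ref{thm:A} is proved in \S\S\ref{sec:Tate}--\ref{sec:pf}, and the realization theorems in \S\S\ref{sec:ab}--\ref{sec:nonab}.
Examples are given in \S\ref{sec:examples}.

\section{Algebraic preliminaries}\label{sec:alg}

Dimensions are taken over $\F_p$, tensor products are completed, and complexes are graded homologically.
We write $[x,y]=x^{-1}y^{-1}xy$, and $H_n(H)=H_n(H,\F_p)$ for a pro-$p$ group $H$.

\subsection{Minimal resolutions and relative homology}

The ring $\Z_p[[H]]$ is local.
Every compact module $M$ over it has a minimal free resolution, that is, one whose differentials vanish after tensoring with $\F_p$.
Its $n$-th term has rank $r_n(M)=\dim\Tor_n^{\Z_p[[H]]}(\F_p,M)$.
We write $P_\bullet(H)$ for a minimal resolution of $\Z_p$, so that $P_n(H)$ has rank $\dim H_n(H)$.

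\begin{defn}\label{defn:rel}
Let $\cG$ be a pro-$p$ $p$-adic Lie group, so that $\cR=\Z_p[[\cG]]$ is Noetherian.
Let $\{\cG_v\}_{v\in\Sigma}$ be a finite, possibly empty, family of closed subgroups.
The augmentation maps define a complex
\[
\cZ=\Bigl[\ \bigoplus_{v\in\Sigma}\Z_p[[\cG/\cG_v]]\to\Z_p\ \Bigr]
\]
in degrees $1$ and $0$. We put
\[
H_n(\cG,\Sigma)=H_n(\F_p\otimes^{\mathbf L}_\cR\cZ),\qquad
s_n=\sum_{i=0}^n(-1)^{n-i}\dim H_i(\cG,\Sigma).
\]
\end{defn}

Thus $\dim H_n(\cG,\Sigma)=s_n+s_{n-1}$.
Shapiro's lemma gives a long exact sequence
\begin{equation}\label{eq:rel}
\cdots\to\bigoplus_{v\in\Sigma}H_n(\cG_v)\to H_n(\cG)\to H_n(\cG,\Sigma)\to\bigoplus_{v\in\Sigma}H_{n-1}(\cG_v)\to\cdots.
\end{equation}

\subsection{The second homology group}\label{ss:H2}

For a closed normal subgroup $N$ of $H$ we have the five-term exact sequence
\begin{equation}\label{eq:five}
H_2(H)\to H_2(H/N)\to H_1(N)_H\to H_1(H)\to H_1(H/N)\to0,
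\end{equation}
and likewise with coefficients in $\Z_p$.
We also have the Bockstein sequence
\[
0\to H_2(H,\Z_p)/p\to H_2(H)\overset{\beta}{\to}H^{\ab}[p]\to0.
\]
We put $V(H)=\Ker\beta$.

\begin{lem}\label{lem:sn}
Suppose that $\cG$ has a finite normal subgroup $G$ with $\Gamma=\cG/G\simeq\Z_p$, and that $\Sigma=\emptyset$.
Then $s_n=\dim H_n(G)_\Gamma$ and $\dim V(\cG)=s_2$.
\end{lem}

\begin{proof}
The Hochschild--Serre spectral sequence gives exact sequences
\[
0\to H_n(G)_\Gamma\to H_n(\cG)\to H_{n-1}(G)^\Gamma\to0.
\]
The invariants and coinvariants of a finite $\Gamma$-module have the same order, so the first claim follows.
Since $\cG^{\ab}$ has $\Z_p$-rank one, we have $\dim\cG^{\ab}[p]=\dim H_1(\cG)-1$.
This gives the second claim.
\end{proof}

If $H=\cF/\cN$ is a minimal presentation, Hopf's formula reads $H_2(H)=\cN/\cN^p[\cN,\cF]$.
The map on $H_2$ induced by a homomorphism is computed by lifting the homomorphism to the free groups.
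The map $\beta$ divides the image of a relator in $\cF^{\ab}$ by $p$ and projects the result to $H^{\ab}$.

Now let $\cG$ be abelian, written additively as
\begin{equation}\label{eq:basis}
\cG=\Z_pe_0\oplus G,\qquad G=\bigoplus_{i=1}^s(\Z/p^{m_i})e_i\quad(m_i\ge1).
\end{equation}
Let $\tau=\sum_{i\ge1}a_ie_i\in G$ and $\sigma\in\cG$, and let $q\ge0$ be a multiple of $p$ with $q\tau=0$. We put
\[
w(q;\tau,\sigma)=\Bigl(\frac qp\tau,\ \ \tau\wedge\sigma+\binom q2\sum_{1\le i<j\le s}a_ia_j\,e_i\wedge e_j\Bigr)
\in G[p]\oplus{\bigwedge}^2(\cG/p).
\]
The term containing $\binom q2$ vanishes unless $p=2$ and $q\equiv2\pmod4$.

\begin{lem}\label{lem:w}
Write $\cG=\cF/\cN$, where $\cF$ is free on $x_0,\dots,x_s$ and $x_i\mapsto e_i$.
There is an isomorphism $H_2(\cG)\simeq G[p]\oplus\bigwedge^2(\cG/p)$ with first component $\beta$ and with the following property.
If $x,y\in\cF$ lift $\tau,\sigma$, then the class of $x^q[x^{-1},y^{-1}]$ corresponds to $w(q;\tau,\sigma)$.
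\end{lem}

\begin{proof}
The relators $x_i^{p^{m_i}}$ $(i\ge1)$ and $[x_i,x_j]$ $(i<j)$ span $H_2(\cG)$.
By the K\"unneth formula this space has dimension $s+s(s+1)/2$, so they form a basis.
We send them to $p^{m_i-1}e_i$ and $e_i\wedge e_j$ respectively.

In $\cF/\cN^p[\cN,\cF]$ the image of $\cN$ is central, is killed by $p$, and contains the commutators.
Hence commutators are bilinear, and $[x^{-1},y^{-1}]$ corresponds to $\tau\wedge\sigma$.
Also $x^q$ does not depend on the choice of the lift $x$.
The lemma now follows from the identity
\[
(x_1^{a_1}\cdots x_s^{a_s})^q=\prod_ix_i^{qa_i}\prod_{i<j}[x_j,x_i]^{\binom q2a_ia_j},
\]
because the last product can be non-trivial only for $p=2$, where signs do not matter.
\end{proof}

\section{The main results}\label{sec:state}

\subsection{Setting}\label{ss:set}

Let $k$ be a number field with $\nu(k)$ complex places.
Let $L/k$ be a Galois extension containing $k_\infty$ such that $\cG=\Gal(L/k)$ is a pro-$p$ $p$-adic Lie group.
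We assume that only finitely many places ramify in $L$ and that none of them is archimedean.
The last condition is automatic for odd $p$.
The case $L=K_\infty$ of \S\ref{sec:intro} will be called the \emph{totally real case}.

Let $S\supset S_p$ be a finite set of places of $k$.
Let $\Sigma$ be the set of places outside $S$ that ramify in $L$, and put $T=S\cup\Sigma$.
The integers $s_n$ are defined by using decomposition groups $\cG_v$ for $v\in\Sigma$.

Each $v\in\Sigma$ satisfies $Nv\equiv1\pmod p$, where $Nv$ is the order of the residue field.
For any finite place with this property, the Galois group of the maximal pro-$p$-extension of $k_v$ is
\[
\fD_v=\langle\tau,\sigma\mid\tau^{Nv-1}[\tau^{-1},\sigma^{-1}]\rangle\simeq\Z_p\rtimes\Z_p,
\]
where $\tau$ generates the inertia group and $\sigma$ lifts the Frobenius \cite[\S7.5]{NSW08}.
The resolution $P_\bullet(\fD_v)$ has length two and ranks $1,2,1$.
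We fix a place above $v$, which gives a map $\fD_v\to\fG_T$, and write $\tau_v,\sigma_v$ for the images of $\tau,\sigma$ in $\cG$. Put
\begin{align*}
\ol H_2(\fG_T)&=\Cok\Bigl(\bigoplus_{v\in\Sigma}H_2(\fD_v)\to H_2(\fG_T)\Bigr),\\
\ol H_2(\cG)&=\Cok\Bigl(\bigoplus_{v\in\Sigma}H_2(\cG_v)\to H_2(\cG)\Bigr),
\end{align*}
and
\begin{equation}\label{eq:delta}
\delta=\dim\Ker\bigl(\ol H_2(\fG_T)\to\ol H_2(\cG)\bigr).
\end{equation}

\subsection{The statements}

Theorem \ref{thm:A} is the combination of the next two theorems.

\begin{thm}\label{thm:formula}
In the setting of \S\ref{ss:set}, we have
\[
r_0(X_{L,S})=s_2+\nu(k)+\delta,\qquad r_1(X_{L,S})=s_3+s_2+\delta,
\]
and $r_n(X_{L,S})=s_{n+2}+s_{n+1}$ for $n\ge2$.
\end{thm}

\begin{thm}\label{thm:bounds}
In the totally real case, we have $c\le\delta\le t$ and $\gen_\cR(X_{K_\infty,S})\ge t$.
\end{thm}

A totally real field $k$ is called \emph{$p$-rational} if $M_{k,S_p}=k_\infty$ (see \cite{MN90}).
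For $k=\Q$ this holds by the Kronecker--Weber theorem.
It follows that $\fG_{S_p}\simeq\Z_p$ for $k=\Q$, so all finite layers of $\Q_\infty$ are $p$-rational too.

\begin{thm}\label{thm:explicit}
In the totally real case, suppose that $k$ is $p$-rational and that $\cG$ is abelian, as in \eqref{eq:basis}.
Let $T^*$ be the set of finite places $v\in T$ with $Nv\equiv1\pmod p$, and let $o_v$ be the order of $\tau_v$.
Let $W\subset G[p]\oplus\bigwedge^2(\cG/p)$ be spanned by
\[
w(Nv-1;\tau_v,\sigma_v)\quad(v\in T^*\setminus\Sigma),\qquad
w(0;\tau_v,\sigma_v),\ \ w(o_v;\tau_v,0)\quad(v\in\Sigma).
\]
Then
\[
\gen_\cR(X_{K_\infty,S})=\frac{s(s+1)}2+c+\#T^*-\dim W.
\]
\end{thm}

Over each fixed $p$-rational field we can determine all realized triples.
Let $p^f$ be the number of $p$-power roots of unity in $k(\mu_{2p})$.
For $G$ as in \eqref{eq:basis}, put
\[
\begin{array}{lll}
u=\#\{i\mid m_i\ge f\},& b=\#\{i\mid m_i<f\}&\text{if $p$ is odd},\\[2pt]
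u=\#\{i\mid m_i>f\},& b=\#\{i\mid 2\le m_i<f\}&\text{if $p=2$}.
\end{array}
\]

\begin{thm}\label{thm:range}
Let $k$ be a totally real $p$-rational field and $G$ a finite abelian $p$-group.
A triple $(c,t,g)$ with $c\le[k:\Q]$ is realized by $G\times\Z_p$ over $k$ if and only if $t\ge c+b$ and
\[
\max\left\{\frac{s(s+1)}2+c,\ t+u\right\}\le g\le\frac{s(s+1)}2+t.
\]
\end{thm}

\begin{thm}\label{thm:nonab}
Let $\cG$ be any pro-$p$ group with a finite normal subgroup $G$ such that $\Gamma=\cG/G\simeq\Z_p$, and put $s_2=\dim H_2(G)_\Gamma$.
For each $c$ there is an integer $t_0$ such that every triple $(c,t,g)$ with $t\ge t_0$ and $t\le g\le s_2+t$ is realized by $\cG$ over some totally real field.
\end{thm}

\subsection{An application to minus class groups}

Suppose that $p$ is odd and that we are in the totally real case.
Let $A^\omega$ be the Teichm\"uller component of the inductive limit of the $p$-class groups of the fields $K(\mu_{p^n})$.
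Kummer duality gives $(A^\omega)^\vee(1)\simeq X_{K_\infty,S_p}$, where $\vee$ is the Pontryagin dual \cite[Theorem 11.4.3]{NSW08}.
The Tate twist is induced by an automorphism of $\cR$, so it preserves each $r_n$.
Theorem \ref{thm:A} therefore extends \cite[Corollary 3.5(1)]{KK24}, where $K/k$ was unramified outside $p$, to arbitrary ramification.

\begin{cor}
Take $S=S_p$. Then $(A^\omega)^\vee$ has a minimal presentation over $\cR$ with $s_2+\delta$ generators and $s_3+s_2+\delta$ relations.
If $k$ is $p$-rational, then $\delta=t=0$, so both numbers depend only on $\cG$ and its decomposition groups at the ramified places prime to $p$.
\end{cor}

\section{A relative Tate sequence}\label{sec:Tate}

For a place $w$ of a number field $F$, let $U_w(F)$ be the pro-$p$ completion of the unit group of $F_w$, or of $F_w^\times$ if $w$ is archimedean.
We use the following known facts.

\begin{prop}\label{prop:known}
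Let $F$ be a number field, and let $S\subset T$ be finite sets of places of $F$ containing the $p$-adic places.
\begin{itemize}
\item[(1)] The group $\fG_S$ of $F$ is finitely presented, and
\[
\dim H_1(\fG_S)-\dim H_2(\fG_S)=1+\nu(F).
\]
\item[(2)] The module $X_{F_\infty,S}$ is finitely generated of rank $\nu(F)$ over $\Z_p[[\Gal(F_\infty/F)]]$.
\item[(3)] Let $F_n$ be the layers of $F_\infty/F$. The reciprocity maps give an exact sequence
\[
0\to\varprojlim_n\prod_{w\mid T\setminus S}U_w(F_n)\to X_{F_\infty,T}\to X_{F_\infty,S}\to0.
\]
\end{itemize}
\end{prop}

For (1), see \cite[\S10.7]{NSW08}, and \cite[Theorem 1]{Sch02} for $p=2$ with any set of real places in $S$.
Claims (2) and (3) follow from class field theory and the weak Leopoldt conjecture, which is a theorem for $F_\infty$ (\cite{Iwa73}, \cite[Theorem 10.3.25 and \S11.3]{NSW08}).
For (3) one uses it in the form that $\varprojlim_n(\cO_{F_n}^\times\otimes\Z_p)$ injects into $\varprojlim_n\prod_{w\mid p}U_w(F_n)$.
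The global units then impose no relation on the factors above $T\setminus S$, whether finite or real.

In the next theorem $L/k$ and $S$ are as in \S\ref{ss:set}, but we allow $\Sigma$ to be larger.
It may be any finite set of finite places $v\notin S$ with $Nv\equiv1\pmod p$ such that $L/k$ is unramified outside $T=S\cup\Sigma$.

\begin{thm}\label{thm:Tate}
There are a complex $D$ of finitely generated free $\cR$-modules in degrees $0,1,2,3$, of Euler characteristic $-\nu(k)$, and a distinguished triangle
\[
X_{L,S}[1]\to D\to\cZ\to,
\]
where $X_{L,S}[1]$ is placed in degree $1$.
The complex $\ol D=\F_p\otimes_\cR D$ fits into an exact sequence
\begin{equation}\label{eq:Dbar}
0\to H_3(\ol D)\to\bigoplus_{v\in\Sigma}H_2(\fD_v)\to H_2(\fG_T)\to H_2(\ol D)\to\bigoplus_{v\in\Sigma}H_1(\fD_v).
\end{equation}
The morphism $D\to\cZ$ and the natural maps on group homology give a morphism from \eqref{eq:Dbar} to \eqref{eq:rel}.
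\end{thm}

\begin{proof}
Let $C$ be the subcomplex of $\cR\otimes_{\Z_p[[\fG_T]]}P_\bullet(\fG_T)$ consisting of the terms of degree at most $2$.
By Proposition \ref{prop:known}(1), its Euler characteristic is $-\nu(k)$.
By minimality, $H_i(\F_p\otimes_\cR C)=H_i(\fG_T)$ for $i\le2$.
By Shapiro's lemma,
\[
H_0(C)=\Z_p,\qquad H_1(C)=\Ker(\fG_T\to\cG)^{\ab}=X_{L,T}.
\]

We claim that $H_2(C)=0$.
Suppose first that $L=F_\infty$ for a finite Galois extension $F/k$.
Over $\Z_p[[\Gal(F_\infty/F)]]$, the complex $C$ is free of Euler characteristic $-[F:k]\nu(k)$.
This equals $-\nu(F)$ because no real place ramifies.
By Proposition \ref{prop:known}(2), $H_2(C)$ has rank zero.
It is contained in a free module, so it vanishes.
A general $L$ is a union of such fields $F_\infty$, and the injectivity of $C_2\to C_1$ passes to the projective limit.

For $v\in\Sigma$, put $C^v=\cR\otimes_{\Z_p[[\fD_v]]}P_\bullet(\fD_v)$ and $N_v=\Ker(\fD_v\to\cG)$.
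Since $L\supset k_\infty$, the group $N_v$ is contained in the inertia group, so it is trivial or isomorphic to $\Z_p$. Hence
\[
H_0(C^v)=\Z_p[[\cG/\cG_v]],\qquad H_1(C^v)=\cR\otimes_{\Z_p[[\cG_v]]}N_v,\qquad H_2(C^v)=0.
\]
Lift the identity of $\Z_p$ to a $\fD_v$-equivariant chain map $P_\bullet(\fD_v)\to P_\bullet(\fG_T)$.
The source has length two, so this induces a map $C^v\to C$.
Let $D$ be the cone of $\bigoplus_vC^v\to C$.
Each $C^v$ has Euler characteristic zero, so $D$ has Euler characteristic $-\nu(k)$.

The projections of $C$ and $C^v$ onto their $H_0$ induce a surjection $D\to\cZ$.
Its kernel is the cone of a map between complexes with homology only in degree $1$, and on homology that map is
\[
\bigoplus_{v\in\Sigma}\cR\otimes_{\Z_p[[\cG_v]]}N_v\to X_{L,T}.
\]
By local class field theory, this is the projective limit, over the fields $F_\infty\subset L$, of the injections in Proposition \ref{prop:known}(3).
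So it is injective with cokernel $X_{L,S}$, which gives the triangle.
Finally, \eqref{eq:Dbar} is the homology sequence of the cone $\ol D$.
It maps to \eqref{eq:rel} because $D\to\cZ$ is a morphism of cones.
\end{proof}

Applying $\F_p\otimes^{\mathbf L}_\cR(-)$ to the triangle, we obtain a long exact sequence
\begin{equation}\label{eq:long}
\begin{split}
\cdots\to H_{n+2}(\ol D)\to H_{n+2}(\cG,\Sigma)&\to\Tor_n^\cR(\F_p,X_{L,S})\\
&\to H_{n+1}(\ol D)\to H_{n+1}(\cG,\Sigma)\to\cdots.
\end{split}
\end{equation}

\begin{lem}\label{lem:inj}
Let $S\supset S_p$ be finite, and let $\Sigma$ be a finite set of finite places $v\notin S$ with $Nv\equiv1\pmod p$.
Then $\bigoplus_{v\in\Sigma}H_2(\fD_v)\to H_2(\fG_{S\cup\Sigma})$ is injective.
In particular, $H_3(\ol D)=0$ in Theorem \ref{thm:Tate}.
\end{lem}

\begin{proof}
The map does not involve $L$, so we may take $L=k_\infty$.
First use \eqref{eq:long} with the empty set in place of $\Sigma$.
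Then $H_3(\ol D)=0$ and $H_4(\cG)=0$, so $\Tor_2^\cR(\F_p,X_{k_\infty,S})=0$.
Now use \eqref{eq:long} with the given $\Sigma$.
It shows that $H_3(\ol D)$ injects into $H_3(\cG,\Sigma)$.
This group vanishes by \eqref{eq:rel}, since $\cG$ and all $\cG_v$ are isomorphic to $\Z_p$.
We conclude by \eqref{eq:Dbar}.
\end{proof}

\section{Proof of Theorems \ref{thm:formula} and \ref{thm:bounds}}\label{sec:pf}

From now on, $\Sigma$ is again the set of ramified places outside $S$.

\subsection{Proof of Theorem \ref{thm:formula}}

Write $r_n=r_n(X_{L,S})$.
By Lemma \ref{lem:inj}, $H_i(\ol D)=0$ for $i\ge3$.
So \eqref{eq:long} gives $r_n=\dim H_{n+2}(\cG,\Sigma)=s_{n+2}+s_{n+1}$ for $n\ge2$, and
\[
r_1=\dim H_3(\cG,\Sigma)+\dim\Ker\bigl(H_2(\ol D)\to H_2(\cG,\Sigma)\bigr).
\]
Theorem \ref{thm:Tate} gives a commutative diagram with exact rows
\[
\begin{CD}
0@>>>\ol H_2(\fG_T)@>>>H_2(\ol D)@>>>\bigoplus_{v\in\Sigma}H_1(\fD_v)\\
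@.@VVV@VVV@VVV\\
0@>>>\ol H_2(\cG)@>>>H_2(\cG,\Sigma)@>>>\bigoplus_{v\in\Sigma}H_1(\cG_v).
\end{CD}
\]
For $v\in\Sigma$, the group $\cG_v$ is an extension of $\Z_p$ by a non-trivial inertia group, so it is not procyclic.
The surjection $H_1(\fD_v)\to H_1(\cG_v)$ is therefore bijective.
Hence the first two vertical maps have the same kernel, and $r_1=s_3+s_2+\delta$.

Finally, take the alternating sum of dimensions in \eqref{eq:long}, starting from $H_3(\ol D)=0$.
Since $\ol D$ has Euler characteristic $-\nu(k)$, we get $r_1-r_0=s_3-\nu(k)$.
Thus $r_0=s_2+\nu(k)+\delta$. \qed

\subsection{Proof of Theorem \ref{thm:bounds}}

In the rest of the paper we are in the totally real case.
Put $A=\Gal(M_{k,S}/M_{k,S}\cap K_\infty)$, so that $t=\rank_pA$.

\begin{prop}\label{prop:rho}
Suppose that $\Sigma=\emptyset$.
Let $\iota:H_2(\fG_S)\to H_2(\cG)$ be the natural map, and put $\rho=\dim(\Img\iota\cap V(\cG))$.
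Then $\delta=t-\rho$, and so
\[
\gen_\cR(X_{K_\infty,S})=s_2+t-\rho.
\]
\end{prop}

\begin{proof}
We have $A=\Ker(\fG_S^{\ab}\to\cG^{\ab})$.
Let $\lambda$ be its $\Z_p$-rank, so that $\fG_S^{\ab}$ has rank $\lambda+1$.
By Proposition \ref{prop:known}(1),
\[
\dim\fG_S^{\ab}[p]=\dim H_1(\fG_S)-\lambda-1=\dim H_2(\fG_S)-\lambda.
\]
Hence $\dim V(\fG_S)=\lambda$.
It follows that $\iota^{-1}(V(\cG))=\beta^{-1}(A[p])$ has dimension $\lambda+\dim A[p]=t$.
The restriction of $\iota$ to this space has rank $\rho$ and kernel of dimension $\delta$.
\end{proof}

Thus, by Lemma \ref{lem:sn}, the inequalities \eqref{eq:KK} say that the rank of an $s_2\times t$ matrix lies between $0$ and $\min\{s_2,t\}$.

\begin{lem}\label{lem:ker}
Let $S_p\subset S'\subset T$, and put $N=\Ker(\fG_T\to\fG_{S'})$.
Then the kernel of $H_2(\fG_T)\to H_2(\fG_{S'})$ has dimension $\dim H_1(N)_{\fG_T}$.
\end{lem}

\begin{proof}
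Count dimensions in \eqref{eq:five}, applying Proposition \ref{prop:known}(1) to both groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Since $M_{k,S}K_\infty\subset M_{K_\infty,S}$, the module $X_{K_\infty,S}$ maps onto $A$, on which $\cG$ acts trivially.
Hence $\gen_\cR(X_{K_\infty,S})\ge t$.

Next we prove $\delta\le t$.
Let $K'_\infty$ be the maximal subextension of $K_\infty/k$ unramified outside $S$, and let $\cG'$ be its Galois group.
Replacing $K_\infty$ by $K'_\infty$ does not change $A$.
For $v\in\Sigma$, the maps $\fD_v\to\fG_S$ and $\cG_v\to\cG'$ factor through the unramified quotient $\Z_p$, so they are zero on $H_2$.
We obtain a commutative square
\[
\begin{CD}
\ol H_2(\fG_T)@>>>H_2(\fG_S)\\
@VVV@VVV\\
\ol H_2(\cG)@>>>H_2(\cG').
\end{CD}
\]
The kernel of $\fG_T\to\fG_S$ is normally generated by $\#\Sigma$ elements.
By Lemma \ref{lem:ker}, the kernel of $H_2(\fG_T)\to H_2(\fG_S)$ has dimension at most $\#\Sigma$.
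It contains the image of $\bigoplus_{v\in\Sigma}H_2(\fD_v)$, which has dimension $\#\Sigma$ by Lemma \ref{lem:inj}.
So the top map is injective.
The kernel of the right map has dimension at most $t$ by Proposition \ref{prop:rho}, and therefore $\delta\le t$.

Finally we prove $\delta\ge c$, for which we may assume $p=2$.
Let $T_0$ be the set of finite places in $T$, and put $N=\Ker(\fG_T\to\fG_{T_0})$.
The group $N$ maps $\fG_T$-equivariantly onto the kernel of $X_{k_\infty,T}\to X_{k_\infty,T_0}$.
Real places split completely in $k_\infty$, so this kernel is $\F_2[[\Gamma]]^c$ by Proposition \ref{prop:known}(3).
By Lemma \ref{lem:ker}, the kernel $E$ of $H_2(\fG_T)\to H_2(\fG_{T_0})$ has dimension at least $c$.
Lemma \ref{lem:inj}, applied to $S\cap T_0$ and $\Sigma$, shows that $E$ meets the image of $\bigoplus_{v\in\Sigma}H_2(\fD_v)$ trivially.
Thus $E$ injects into $\ol H_2(\fG_T)$.
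Since $K_\infty$ is totally real, $\fG_T\to\cG$ factors through $\fG_{T_0}$, so $E$ maps to zero in $\ol H_2(\cG)$.
\end{proof}

\section{Abelian extensions of $p$-rational fields}\label{sec:ab}

In \S\S\ref{ss:expl}--\ref{ss:constr}, $k$ is a totally real $p$-rational field and $\cG$ is as in \eqref{eq:basis}.

\subsection{Proof of Theorem \ref{thm:explicit}}\label{ss:expl}

Since $\fG_{S_p}^{\ab}=\Gamma$ has rank one, Leopoldt's conjecture holds for $k$.
That is, $\cO_k^\times\otimes\Z_p$ injects into $\prod_{v\mid p}U_v(k)$.
So for every finite $T\supset S_p$, class field theory gives a split exact sequence
\begin{equation}\label{eq:cft}
0\to\bigoplus_{v\in T\setminus S_p}U_v(k)\to\fG_T^{\ab}\to\Gamma\to0.
\end{equation}
The non-trivial summands on the left are cyclic, and they belong to the places in $T^*$ and to $c$ real places.

For $v\in T^*$, let $z_v\in H_2(\fG_T)$ be the image of the class of the relator of $\fD_v$.
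For each of the $c$ real places, let $z_v$ be the image of the generator of $H_2(\Gal(\mathbb C/\mathbb R))$.
In both cases $\beta(z_v)$ generates $U_v(k)[p]$, so the $z_v$ are linearly independent.
They form a basis, since $\dim H_2(\fG_T)=\dim H_1(\fG_T)-1=\#T^*+c$.

We use the identification of Lemma \ref{lem:w}.
The image of $z_v$ in $H_2(\cG)$ is $w(Nv-1;\tau_v,\sigma_v)$ for $v\in T^*$, and it is zero for real $v$.
For $v\in\Sigma$ we have $\cG_v=\Z_p\sigma_v\oplus(\Z/o_v)\tau_v$.
So the image of $H_2(\cG_v)$ is spanned by $w(0;\tau_v,\sigma_v)$ and $w(o_v;\tau_v,0)$.
Let $W_\Sigma$ be the sum of these images.
Then $\ol H_2(\fG_T)$ has dimension $\#T^*+c-\#\Sigma$, and its image in $\ol H_2(\cG)$ is $W/W_\Sigma$. Hence
\[
\delta=\#T^*+c-\#\Sigma-\dim W+\dim W_\Sigma.
\]
Counting dimensions in \eqref{eq:rel}, with $\dim H_1(\cG_v)=2$, we also get
\[
s_2=\dim\ol H_2(\cG)+\#\Sigma+1-\dim H_1(\cG)=\frac{s(s+1)}2+\#\Sigma-\dim W_\Sigma.
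\]
Adding the two equalities and using Theorem \ref{thm:formula} proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:range}: necessity}

Assume that $\Sigma=\emptyset$, so that $s_2=s(s+1)/2$.
Let $y_v\in\bigwedge^2(\cG/p)$ be the second component of $w(Nv-1;\tau_v,\sigma_v)$, and put
\[
Z=\Bigl\{(a_v)\in\F_p^{T^*}\Bigm|\sum_va_v\frac{Nv-1}p\tau_v=0\Bigr\},\qquad
\partial:Z\to{\bigwedge}^2(\cG/p),\quad(a_v)\mapsto\sum_va_vy_v.
\]
By \eqref{eq:cft}, the group $A$ is finite and $A[p]\simeq\F_p^c\oplus Z$.
Together with Proposition \ref{prop:rho} and \S\ref{ss:expl}, this gives
\begin{equation}\label{eq:rank}
t=c+\dim Z,\qquad\gen_\cR(X_{K_\infty,S})=s_2+t-\rho,\qquad\rho=\rank\partial.
\end{equation}
In these terms the conditions of Theorem \ref{thm:range} read
\begin{equation}\label{eq:cond}
t-c\ge b,\qquad0\le\rho\le\min\{t-c,\ s_2-u\}.
\end{equation}
The inequality $\rho\le t-c$ is clear from \eqref{eq:rank}.

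The image of the cyclotomic character of $k$ is $\Delta\times(1+p^f\Z_p)$, where $\Delta$ is finite, and $\Delta=\{\pm1\}$ if $p=2$.
The group $\Gamma$ is its quotient by $\Delta$.
Put $n_v=\ord_p(Nv-1)$.
For $v\in T^*$, either $n_v\ge f$, or $p=2$ and $n_v=1$.
By Chebotarev's theorem, each of these values is taken by infinitely many places of $k$.
Let $\chi(v)\in\F_p$ be the $e_0$-coordinate of $\sigma_v$ modulo $p$.
There is a constant $\epsilon\in\F_p^\times$ such that
\begin{equation}\label{eq:chi}
\chi(v)=\epsilon\,\frac{Nv-1}{p^f}\qquad\text{whenever }n_v\ge f.
\end{equation}

We prove that $\dim Z\ge b$.
By \eqref{eq:cft}, the $\tau_v$ with $v\in T^*$ generate $G$.
Those with $n_v\ge f$ therefore generate $G$ if $p$ is odd, and $G/G[2]$ if $p=2$.
In both cases there are at least $b+\#\{i\mid m_i\ge f\}$ such places.
For these places, $\frac{Nv-1}p\tau_v$ lies in $G[p]\cap p^{f-1}G$, which has dimension $\#\{i\mid m_i\ge f\}$.
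Hence $\dim Z\ge b$.

We prove that $\rho\le s_2-u$.
Let $i$ be one of the indices counted by $u$, and let $\tau_{v,i}\in\Z/p^{m_i}$ be the $i$-th coordinate of $\tau_v$.
The coefficient of $e_i\wedge e_0$ in $y_v$ is $\chi(v)\tau_{v,i}$ modulo $p$.
If $p$ is odd and $(a_v)\in Z$, then, after lifting the $a_v$ to integers,
\[
p^{f-1}\sum_va_v\frac{Nv-1}{p^f}\tau_{v,i}=0\quad\text{in }\Z/p^{m_i}.
\]
Since $m_i\ge f$, this and \eqref{eq:chi} give $\sum_va_v\chi(v)\tau_{v,i}=0$ in $\F_p$.
If $p=2$ and $\chi(v)\ne0$, then $n_v\le f$, so $2^f\tau_v=0$.
Since $m_i>f$, the coordinate $\tau_{v,i}$ is then even.
In both cases, the coefficient of $e_i\wedge e_0$ vanishes on the image of $\partial$.
This proves \eqref{eq:cond}.

\subsection{Proof of Theorem \ref{thm:range}: sufficiency}\label{ss:constr}

Let $c,t,\rho$ satisfy \eqref{eq:cond}, with $c\le[k:\Q]$.
We construct a homomorphism $\psi:\Gal(\ol k/k)\to G$ by starting from $\psi=0$ and repeating the following operation.

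Let $x\in G$, and let $v$ be a finite place not used before, with $n_v\ge1$ and $p^{n_v}x=0$.
By \eqref{eq:cft}, there is a homomorphism $\psi_v:\fG_{S_p\cup\{v\}}\to\langle x\rangle$ sending the chosen generator of inertia at $v$ to $x$.
To \emph{attach $x$ to $v$} means to replace $\psi$ by $\psi+\psi_v$.

Once all of $e_1,\dots,e_s$ have been attached, $\psi$ and the projection to $\Gamma$ give a surjection onto $G\times\Gamma$.
It cuts out a totally real field $K_\infty$, and $\tau_v$ is the element attached to $v$.
Attaching $x$ changes each $\sigma_{v'}$ only by a multiple of $x$.

Let $I$ be the set of the $s-u$ indices not counted by $u$, and let $B\subset I$ be the set of indices counted by $b$.
Choose $J\subset I$ with $\#J=\min\{\rho,s-u\}$ such that $J\subset B$ or $B\subset J$.
Put $\rho'=\rho-\#J$, so that $\rho'\le s(s-1)/2$.
Fix an integer $m$ larger than $f$ and all the $m_i$.

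\smallskip
\emph{Step 1.}
For each $i\notin J\cup B$, attach $e_i$ to a place $v$ with $n_v=m_i$.
Such places exist because $i\notin B$.

\smallskip
\emph{Step 2.}
For each $i\in J$, attach $e_i$ to a place $v_i$ with $n_{v_i}=f$.
If $m_i=f$, which can happen only for $p=2$, also attach $2^{f-1}e_i$ to a place $v_i'$ with $n_{v_i'}=1$.

By \eqref{eq:chi}, $y_{v_i}$ is a non-zero multiple of $e_i\wedge e_0$ modulo $\bigwedge^2(G/p)$, whatever is attached later.
Also $y_{v_i'}=0$, since $\tau_{v_i'}\in2G$.

\smallskip
\emph{Step 3.}
This step is performed only if $\rho'>0$.
Then $J=I$, so every $e_i$ has been attached already.
Choose $\rho'$ distinct pairs $(i,j)$ with $1\le j<i\le s$, and go through them in non-decreasing order of $i$.
For each pair, choose a new place $v_{ij}$ which splits completely in $k(\mu_{p^m})$ and whose Frobenius is sent to $e_j$ by the current $\psi$.
Attach $e_i$ to $v_{ij}$.

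Such a place exists by Chebotarev's theorem.
Indeed, the Galois group of the field cut out by $\psi$ is generated by inertia groups at places prime to $p$, so this field is linearly disjoint from $k(\mu_{p^m})$.
At the end of the construction, $\sigma_{v_{ij}}\equiv e_j$ modulo $\langle e_i,\dots,e_s\rangle+p\cG$. Therefore
\[
y_{v_{ij}}\in e_i\wedge e_j+\sum_{i'>i}\F_p\,e_{i'}\wedge e_i.
\]
By triangularity, these $\rho'$ elements of $\bigwedge^2(G/p)$ are linearly independent.

\smallskip
\emph{Step 4.}
This step is performed only if $B\not\subset J$, in which case $\rho'=0$.
We treat the indices $i\in B\setminus J$ one at a time, choosing places as in the Scholz--Reichardt method.
Let $T'$ be a finite set containing the archimedean places, $S_p$ and the places used so far, such that $\cO_{k,T'}$ has trivial class group.
Choose $v_i\notin T'$ which splits completely in the field cut out by the current $\psi$ and in $k(\mu_{p^m},(\cO_{k,T'}^\times)^{1/p^m})$.

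The quotient of the id\`ele class group by the image of $\prod_{v\in T'}k_v^\times\times\prod_{v\notin T',\,v\ne v_i}\cO_v^\times$ is $\cO_{v_i}^\times/\cO_{k,T'}^\times$.
By the choice of $v_i$, it maps onto $\cO_{v_i}^\times/(\cO_{v_i}^\times)^{p^m}\simeq\Z/p^m$.
So we can attach $e_i$ to $v_i$ using a $\psi_{v_i}$ which is trivial on the decomposition groups at all places of $T'$.
At the end we have $\sigma_{v_i}\in\langle e_i\rangle+p\cG$, and hence $y_{v_i}=0$.

\smallskip
Let $T^*$ be the set of places used, and write $[v]$ for the standard basis vectors of $\F_p^{T^*}$.
The element $\frac{Nv-1}p\tau_v$ is a non-zero multiple of $p^{m_i-1}e_i$ for the place with index $i$ in Step 1, and for both $v_i$ and $v_i'$ when $m_i=f$ in Step 2.
It is zero for all other places.
Thus $Z$ has the following basis:
\begin{itemize}
\item $[v_i]$ (or $[v_i]+[v_i']$ if $m_i=f$) for $i\in J$;
\item the $\rho'$ vectors $[v_{ij}]$;
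\item $[v_i]$ for $i\in B\setminus J$.
\end{itemize}
So $\dim Z=\#(J\cup B)+\rho'=\max\{b,\rho\}$ and $\rank\partial=\#J+\rho'=\rho$.

Finally, attach $0$ to $t-c-\max\{b,\rho\}$ further places.
Each one raises $\dim Z$ by one and leaves $\rank\partial$ unchanged.
Let $S$ consist of $S_p$, all the places used, and $c$ real places.
By \eqref{eq:rank}, this realizes $(c,t,s_2+t-\rho)$. \qed

\subsection{Proof of Theorem \ref{thm:B}}

For $k=\Q$ we have $f=1$ if $p$ is odd and $f=2$ if $p=2$.
So $b=0$, and (2) is a special case of Theorem \ref{thm:range}.

In (1), necessity follows from Theorem \ref{thm:A}.
Conversely, put $\rho=s_2+t-g$, so that $0\le\rho\le\min\{t-c,s_2\}$.
If $t-c\ge s$, let $k$ be a layer of $\Q_\infty$ so high that $u=0$ and $[k:\Q]\ge c$.
Since $b\le s$, the conditions \eqref{eq:cond} hold.

If $t-c<s$, take a totally real $p$-rational field $k$ with $k\cap\Q_\infty=\Q$ and $[k:\Q]\ge c$.
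Then $b=0$ and $\rho\le s-1\le s(s-1)/2\le s_2-u$, so \eqref{eq:cond} holds again.

It remains to see that such a field exists.
For $c\le1$ we take $\Q$, so we may assume $p=2$.
We double the degree repeatedly by a case of the going-up theorem for $p$-rational fields (cf.\ \cite{MN90}), which can be checked as follows.
Given a totally real $2$-rational field $k$, attach the generator of $\Z/2$ to a place $v$ with $n_v=f$.
This gives a totally real quadratic extension $K/k$ with $K\cap k_\infty=k$ and $\cG_v=\cG$.
For $S=S_2$ we have $\Sigma=\{v\}$, the complex $\cZ$ is acyclic, and $t=0$.
By Theorem \ref{thm:A}, $X_{K_\infty,S_2}=0$, so $K$ is $2$-rational. \qed

\section{Non-abelian extensions}\label{sec:nonab}

We use two known theorems.
We write $G_F$ for the absolute Galois group of a field $F$.

The first is Demushkin's theorem, together with the description of the cyclotomic character (see \cite[Theorem 4 and \S5]{Lab67}).
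Let $\Phi/\Q_p$ be a finite extension containing exactly $q>2$ roots of unity of $p$-power order.
Then the maximal pro-$p$ quotient of $G_\Phi$ has generators $x_1,\dots,x_{2h}$, where $2h=[\Phi:\Q_p]+2$, and the single defining relation
\begin{equation}\label{eq:dem}
x_1^q[x_1,x_2][x_3,x_4]\cdots[x_{2h-1},x_{2h}]=1.
\end{equation}
The cyclotomic character is trivial on $x_i$ for $i\ne2$.

The second is due to Moret-Bailly \cite[Th\'eor\`eme 1.3]{MB89}.
Let $Y$ be a smooth geometrically connected variety over a number field $E$.
For each $v$ in a finite set of places of $E$, let $\Omega_v\subset Y(E_v)$ be a non-empty open set.
Then there are a finite extension $k/E$ in which these places split completely and a point of $Y(k)$ which lies in $\Omega_v$ at every place above each such $v$.
The use of this theorem to prescribe the local behavior of Galois extensions goes back to \cite{MB90}.

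\begin{prop}\label{prop:full}
Let $\cG$ be as in Theorem \ref{thm:nonab}.
There are totally real fields $k$ of arbitrarily large degree and totally real extensions $K_\infty/k$ containing $k_\infty$, with Galois group $\cG$, that have the following property.
For every $S$ satisfying {\rm(H1)}, the image of $H_2(\fG_S)\to H_2(\cG)$ contains $V(\cG)$.
\end{prop}

\begin{proof}
Let $\Xi$ be the finite set of classes in $H^2(\cG,\F_p)$ that do not vanish on $V(\cG)$.
Each $\xi\in\Xi$ defines a central extension $\wt\cG_\xi$ of $\cG$ by $\F_p$.
By duality, it suffices that no $\xi\in\Xi$ inflates to zero in $H^2(\fG_S,\F_p)$.
So it is enough to arrange that $G_k\to\cG$ lifts to none of the groups $\wt\cG_\xi$.
We construct a local obstruction for each $\xi$.

Fix $\gamma\in\cG$ whose image generates $\Gamma$.
For $\xi\in\Xi$, let $\wt\gamma\in\wt\cG_\xi$ lift $\gamma$, and let $\wt G$ be the preimage of $G$.
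In \eqref{eq:five} with coefficients in $\Z_p$, the map $H_2(\cG,\Z_p)\to\F_p$ is evaluation of $\xi$ up to sign, so it is surjective.
Hence the central subgroup $\F_p$ lies in the commutator subgroup of $\wt\cG_\xi$.
Modulo $[\wt G,\wt G]$, this commutator subgroup is the image of the endomorphism $x\mapsto[x,\wt\gamma]$ of $\wt G^{\ab}$.
So there are $g_i\in\wt G$ such that
\begin{equation}\label{eq:comm}
[g_1,\wt\gamma][g_3,g_4]\cdots[g_{2h-1},g_{2h}]\quad\text{generates the central subgroup }\F_p.
\end{equation}
By adding trivial commutators, we may use any sufficiently large $h$ for all $\xi$ at once.

Let $q>2$ be a power of $p$ divisible by $p\cdot\#G$.
Let $\Phi$ be an unramified extension of $\Q_p(\mu_q)$ of large degree, and put $E_0=\Q(\mu_q)\cap\Q_\infty$.
The group $G_\Phi$ maps onto $\Gal(\Q_\infty/E_0)$.
In \eqref{eq:dem}, $x_2$ maps to a generator and the other $x_i$ map to $1$.
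Identify $\Gal(\Q_\infty/E_0)$ with $\Gamma$ by sending the image of $x_2$ to that of $\gamma$.
Let $\kappa:G_{E_0}\to\Gamma$ be the resulting map.

Define $\phi_\xi:G_\Phi\to\cG$ by sending $x_2$ to $\gamma$ and each other $x_i$ to the image of $g_i$.
This respects \eqref{eq:dem} and lifts $\kappa$.
It does not lift to $\wt\cG_\xi$.
Indeed, a lift would kill $x_1^q$, and it would send the product of commutators in \eqref{eq:dem} to the non-trivial element \eqref{eq:comm}.
There is also a surjective lift $\phi_*:G_\Phi\to\cG$ of $\kappa$.
For this, send $x_2$ to $\gamma$, send $x_3,x_5,\dots$ to generators of $G$, and send the remaining $x_i$ to $1$.

Let $\Phi_0\subset\Phi$ be the completion of $E_0$ at its $p$-adic place, and take any integer $d>\#\Xi$.
By weak approximation and Krasner's lemma, there is a totally real field $E\supset E_0$ with $E\otimes_{E_0}\Phi_0\simeq\Phi^d$.
Assign distinct $p$-adic places of $E$ to $\phi_*$ and to the $\phi_\xi$.

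Let $\wt\kappa:G_E\to\cG$ be the lift of $\kappa$ with values in $\gamma^{\Z_p}$.
Conjugation through $\wt\kappa$ makes $G$ a finite \'etale group over $E$.
For a field $F\supset E$, the rule $a\mapsto a\wt\kappa$ identifies $H^1(F,G)$ with the set of $G$-conjugacy classes of lifts $G_F\to\cG$ of $\kappa$.
Embed $G$ in some $\GL_n$ over $E$, and put $Y=\GL_n/G$.
This is a smooth geometrically connected variety.
Taking fibers of the $G$-torsor $\GL_n\to Y$ gives a map $Y(F)\to H^1(F,G)$.
It is surjective by Hilbert's Theorem 90, and it is locally constant when $F$ is a local field.

Apply Moret-Bailly's theorem to the preimages of the classes of $\phi_*$ and the $\phi_\xi$ at the assigned places, and of the trivial class at every real place.
We obtain a totally real field $k\supset E$ and a lift $\phi:G_k\to\cG$ of $\kappa$.
It is trivial on all complex conjugations, because $\wt\kappa$ is.
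Its local restrictions include conjugates of $\phi_*$ and of every $\phi_\xi$.
Hence $\phi$ is surjective and lifts to no $\wt\cG_\xi$.
The fixed field of $\Ker\phi$ contains $k\Q_\infty=k_\infty$ and is the required $K_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonab}]
There are finitely many possible values of $\rho=s_2+t-g$, so we may fix one, with $0\le\rho\le s_2$.
By Lemma \ref{lem:sn}, we can choose $\xi_1,\dots,\xi_{s_2-\rho}\in H^2(\cG,\F_p)$ whose restrictions to $V(\cG)$ are linearly independent.
Their common kernel $V_0\subset V(\cG)$ has dimension $\rho$.

Let $\cG'$ be the central extension of $\cG$ by $\F_p^{s_2-\rho}$ defined by these classes.
The $\xi_i$ vanish on the image of $H_2(\cG')$.
By \eqref{eq:five} with coefficients in $\Z_p$, the space $V(\cG')$ maps onto $V_0$.

Apply Proposition \ref{prop:full} to $\cG'$, with $[k:\Q]\ge c$.
Let $K'_\infty/k$ be the resulting extension, and let $K_\infty$ be its subextension with group $\cG$.
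Let $S\supset S_p$ contain the places ramified in $K'_\infty$ and exactly $c$ real places.
The map $\iota:H_2(\fG_S)\to H_2(\cG)$ factors through $H_2(\cG')$, where the image of $H_2(\fG_S)$ contains $V(\cG')$.
Therefore $\Img\iota\cap V(\cG)=V_0$.
By Proposition \ref{prop:rho}, $\gen_\cR(X_{K_\infty,S})=s_2+t-\rho$ for every such $S$.

Now add the remaining finite places of $k$ to $S$, one at a time.
At each step the new group $A$ maps onto the old one with cyclic kernel, so $t$ increases by $0$ or $1$.
Moreover $t\ge\dim H_1(\fG_S)-\dim H_1(\cG)$ tends to infinity, because $k$ has infinitely many totally real cyclic extensions of degree $p$.
Hence $t$ takes every sufficiently large value.
\end{proof}

\section{Numerical examples}\label{sec:examples}

We apply \eqref{eq:rank} to the families computed by machine in \cite[\S7]{KK24}.
Here $k=\Q$, and we write $g=\gen_\cR(X_{K_\infty,S})$.

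\subsection{The case $p=3$}

Let $K$ be the compositum of the cyclic cubic fields of distinct prime conductors $\ell_1,\dots,\ell_s$, and let $S=\{3,\ell_1,\dots,\ell_s,\infty\}$.
The space $Z$ is spanned by the $[\ell_i]$ with $\ell_i\equiv1\pmod9$.

Suppose that $s=2$, $\ell_1\not\equiv1\pmod9$ and $\ell_2\equiv1\pmod9$.
Then $t=1$, and $y_{\ell_2}=e_2\wedge\sigma_{\ell_2}$ vanishes exactly when $\ell_2$ is a cube modulo $\ell_1$.
So $g=4$ in that case and $g=3$ otherwise.
For $\ell_1=7$ the condition is $\ell_2\equiv\pm1\pmod7$.
Below $200$ this gives $\ell_2=127$ and $181$, as found in \cite{KK24}.

The cases $(s,t,g)=(1,1,1)$ and $(2,2,3)$ are allowed by \eqref{eq:KK} but were not found there.
By Theorem \ref{thm:B}(2), they cannot occur over $\Q$.
By Theorem \ref{thm:range}, both occur over the real cubic subfield of $\Q(\mu_9)$.

\subsection{The case $p=2$}

Let $\ell_1,\dots,\ell_s$ be distinct primes congruent to $1$ modulo $4$.
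Put $K=\Q(\sqrt{\ell_1},\dots,\sqrt{\ell_s})$, $S=\{2,\ell_1,\dots,\ell_s,\infty\}$ and $\ell_0=2$.
Form a graph on $\{0,\dots,s\}$ by joining $j<i$ when the Legendre symbol $\bigl(\frac{\ell_j}{\ell_i}\bigr)$ is $-1$.
Let $d$ be its number of connected components.

\begin{cor}
We have $g=s(s+1)/2+d$.
If $\infty$ is removed from $S$, then $g=s(s+1)/2+d-1$.
\end{cor}

\begin{proof}
Choose $e_0,\dots,e_s$ so that their classes in $\cG/2$ are dual to the quadratic characters of the fields $\Q(\sqrt{\ell_j})$.
Then $\tau_{\ell_i}=e_i$ and $Z=\F_2^s$.
By quadratic reciprocity, $y_{\ell_i}$ is the sum of $e_i\wedge e_j$ over the neighbors $j$ of $i$.
These are the rows of the incidence matrix of the graph over $\F_2$, with the row of the vertex $0$ omitted.
That row is the sum of the others, so $\rho=s+1-d$.
Since $t=s+c$, the result follows from \eqref{eq:rank}.
\end{proof}

For $(\ell_1,\ell_2,\ell_3)=(5,17,89)$, $(17,73,89)$ and $(73,89,97)$, we get $d=2,3,4$ and $g=8,9,10$, in agreement with \cite{KK24}.
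The value $g=6$, which was not found there, is impossible when $\infty\in S$.
When $\infty$ is removed, we obtain the inequalities $s(s+1)/2\le g\le s(s+1)/2+s$ suggested in \cite[\S7.3]{KK24}.

For $s=1$ and $\infty\in S$, the corollary gives $g=3$ exactly when $\ell_1\equiv1\pmod8$.
So $17$ and $41$ should be added to the list $73,89,97$ in \cite[\S7.2]{KK24}.
For $\ell_1=17$ one can see three generators directly.
Adjoining to $K_\infty$ the element $\sqrt{-1}$, the quartic subfield of $\Q(\mu_{17})$, or $\sqrt{5+2\sqrt2}$ gives three independent quadratic extensions, each Galois over $\Q$ and unramified outside $S$.

\end{document}
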